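\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Xb}{\bar X}
\newcommand{\Yb}{\bar Y}
\newcommand{\tb}{\bar t}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title[Interior regularity of fractional mean curvature flow]{Interior gradient estimates and regularity of fractional mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an interior gradient estimate for graphs moving by fractional mean curvature of order $s\in(0,1)$, in every dimension and for anisotropic kernels. The bound is polynomial in the local oscillation, is sharp for short times, and needs no control of the graph outside the ball. We deduce that viscosity solutions are smooth in space, and that every continuous entire graph, however fast it grows, is the initial value of a classical solution. This is the fractional counterpart of a theorem of Ecker and Huisken. We also show that a flow which is close to a hyperplane in a ball is a smooth graph in a smaller ball. These results come from one Ishii-Lions argument, which bounds the distance between two disjoint flows from below by the volume between them.
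\end{abstract}

\maketitle

\section{Introduction}

This article concerns the local regularity of sets $E_t\subset\R^N$, $N=n+1\ge2$, whose boundaries move with outer normal velocity $-H_{E_t}$. The fractional mean curvature of a set $A$ is
\begin{equation}\label{H}
H_A(X)=\lim_{\eps\downarrow0}\int_{|Z|>\eps}\bigl(1-2\cdot\one_A(X+Z)\bigr)K(Z)\,dZ .
\end{equation}
The model kernel is $K(Z)=|Z|^{-N-s}$ with $s\in(0,1)$. We allow any positive, even $K\in C^\infty(\R^N\setminus\{0\})$ that is homogeneous of degree $-N-s$. The motion is the gradient flow of the fractional perimeter $\int_A\int_{A^c}K(X-Y)\,dY\,dX$ of \cite{CRS}. If $E_t=\{(x,x_N):x_N\le u(x,t)\}$, it reads
\begin{equation}\label{eq}
\partial_tu+\sqrt{1+|\nabla u|^2}\;H_{E_t}\bigl(x,u(x,t)\bigr)=0 .
\end{equation}

Equation \eqref{eq} degenerates where the slope is large, so its regularity theory depends on a gradient bound. For the classical mean curvature flow, Ecker and Huisken \cite{EH} proved interior estimates and deduced that every locally Lipschitz entire graph has a smooth evolution for all time. In the fractional setting, Cabr\'e and Cozzi \cite{CC} proved an interior gradient estimate for minimal graphs. The gradient bounds for \eqref{eq} that we know of are global: the initial set must be an entire Lipschitz subgraph, or lie at bounded distance from one \cite{SV,CN,Cam}. Our first result is a purely local bound.

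\begin{thm}\label{T1}
Let $u$ be a viscosity solution of \eqref{eq} in $B_{2R}\times(0,T)$, and let $M$ be its oscillation in this cylinder. Then for every $t\in(0,T)$ the function $u(\cdot,t)$ is Lipschitz in $B_R$, and
\begin{equation}\label{grad}
\|\nabla u(\cdot,t)\|_{L^\infty(B_R)}\le C\Bigl(1+\frac{R^{1+s}}{t}\Bigr)\Bigl(1+\frac MR\Bigr)^{n+1+s},
\end{equation}
where $C$ depends only on $n$, $s$ and $K$.
\end{thm}

No tail term appears in \eqref{grad}. Proposition~\ref{sharp} shows that, for each large $M/R$, the bound is attained up to a constant at all small times.

We call a solution \emph{classical} if $\partial_tu$ and the spatial derivatives of $u$ of all orders exist and are continuous, and \eqref{eq} holds pointwise.

\begin{thm}\label{T2}
Every viscosity solution of \eqref{eq} in an open cylinder $\Omega\times(0,T)$ is classical there. For every $u_0\in C(\R^n)$ there is $u\in C(\R^n\times[0,\infty))$ with $u(\cdot,0)=u_0$ that is a classical solution in $\R^n\times(0,\infty)$.
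\end{thm}

The third result does not assume that the moving set is a subgraph. A \emph{flow} $(E,G)$ consists of a moving set and its complement, each taken with its boundary, which solve the equation in the viscosity sense and do not fatten (Definition~\ref{D1}). Balls of $\R^N$ are denoted by $\BB_r$.

\begin{thm}\label{T3}
There are $\eps_\circ,C>0$, depending only on $n$, $s$ and $K$, with the following property. Let $(E,G)$ be a flow in $\BB_1\times[-1,0]$ such that, for some $\eps\in(0,\eps_\circ]$ and all $t\in[-1,0]$,
\[
E_t\cap\BB_1\subset\{x_N\le\eps\},\qquad G_t\cap\BB_1\subset\{x_N\ge-\eps\}.
\]
Then in $\BB_{1/2}\times(-\frac12,0)$ the set $E$ is the subgraph of a classical solution $u$ of \eqref{eq}, and $|\nabla u|\le C\eps^{1/4}$.
\end{thm}

We do not claim uniqueness in Theorem~\ref{T2}, nor more than one time derivative. Our constants degenerate as $s\nearrow1$.

\subsection{Earlier work and what is new}
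The interior gradient estimate for classical minimal graphs in all dimensions is due to Bombieri, De Giorgi and Miranda \cite{BDM}, and Korevaar \cite{Kor} proved such an estimate by the maximum principle. For the classical flow the sharp bound is exponential in $M^2$ \cite{CM}.

Weak solutions of the fractional flow were constructed in \cite{Imb,CS,CMP}. S\'aez and Valdinoci \cite{SV} obtained global estimates for smooth entire graphs. Cesaroni and Novaga \cite{CN} studied the regularity and long time behaviour of entire Lipschitz graphs. The closest result on the flow is due to Cameron \cite{Cam}. By propagating a global modulus of continuity, he showed that a set at bounded distance from an entire Lipschitz subgraph becomes a Lipschitz subgraph after a waiting time. Theorem~\ref{T3} is a local statement of this kind.

For minimizers of the isotropic fractional perimeter, the stationary forms of our regularity results are known. The gradient estimate, with the same power $n+1+s$, is the main theorem of \cite{CC}. Flat boundaries are $C^{1,\alpha}$ by \cite{CRS}, and $C^{1,\alpha}$ or Lipschitz boundaries are smooth by \cite{BFV,FV}. The proof in \cite{CC} uses a Sobolev inequality and a weak Harnack inequality on the surface, together with the perimeter bounds of \cite{CSV}. Perimeter and density bounds are not available a priori for the flow, and we use none.

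Our starting point is the work of Biswas and Topp \cite{BT} on the fractional $p$-Laplacian, continued in \cite{GJS,JSU}. They showed that the doubling of variables of Ishii and Lions \cite{IL} can be applied directly to a degenerate quasilinear nonlocal operator. The two viscosity inequalities are combined and the integral is split into pieces. One piece has a strict sign. The others are controlled by the maximality of the contact pair, and by a localization function whose gradient is bounded by a power of the function itself.

We use this scheme with three changes. The variables are doubled in $\R^N$, so the slope of the graph never enters. The piece with a strict sign is the long range one. Finally, localization gives the two curvatures different weights, which creates an error proportional to an unbounded curvature. We absorb this error by expanding one side of the tangent plane and contracting the other (Lemma~\ref{two}). This is the main new step.

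Several other ideas are borrowed. A weighted distance between two flows appears in Ilmanen's localized avoidance principle (see \cite{CCMS}), and in a related form in \cite{Kor}. The differential equation used for Theorem~\ref{sep}(ii) follows Silvestre \cite{Sil}. The linear form of the equation in Section~\ref{S4} is the one used in \cite{BFV}. The iteration in Section~\ref{S5} is modelled on Caffarelli's proof that flat free boundaries are Lipschitz \cite{Caf}.

\subsection{Setting and notions of solution}
We write $X=(x,x_N)\in\R^n\times\R$, and $B_r$ for balls of $\R^n$. Constants that depend only on $n,s,K$ are called universal. The letters $c,C$ denote positive universal constants unless another dependence is stated. Fix $\Lambda\geq1$ with $\Lambda^{-1}\le K\le\Lambda$ on the unit sphere.

For $|\nu|=1$, $r>0$ and $0<\eps\le\infty$, polar coordinates give
\begin{equation}\label{sliver}
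\int_{\{|Z|<\eps,\ 0\le\nu\cdot Z\le|Z|^2/r\}}K\,dZ\le C\int_0^\eps\min\Bigl\{1,\frac\varrho r\Bigr\}\frac{d\varrho}{\varrho^{1+s}}\le C\min\Bigl\{\frac{\eps^{1-s}}r,\ r^{-s}\Bigr\}.
\end{equation}
A Borel set $A$ has an \emph{exterior ball} of radius $r$ at $X$, with normal $\nu$, if $A\cap\BB_r(X+r\nu)=\emptyset$. In that case \eqref{sliver} and the evenness of $K$ show that the limit \eqref{H} exists and
\begin{equation}\label{half}
H_A(X)=2\int\bigl(\one_{\{\nu\cdot Z<0\}}-\one_A(X+Z)\bigr)K(Z)\,dZ\in[-Cr^{-s},+\infty].
\end{equation}
Suppose that $A_j$ and $A$ have exterior balls of a fixed radius $r$ at $X_j$ and $X$, that $X_j\to X$, and that $\one_{A_j}\to\one_A$ in $L^1_{\rm loc}$. Then
\begin{equation}\label{lsc}
H_A(X)\le\liminf_jH_{A_j}(X_j).
\end{equation}
Indeed, the integrals over $\{|Z|>\eps\}$ converge, and the remaining part of $H_{A_j}(X_j)$ is at least $-C\eps^{1-s}/r$.

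A \emph{test function} is a $C^1$ function of space and time with continuous second spatial derivatives. Below, $I$ is an interval and $E_t$ is the time slice of a set $E\subset\R^N\times I$.

\begin{defi}\label{D1}
Let $\cU\subset\R^N$ be open. A Borel set $E\subset\R^N\times I$ is a \emph{subflow} in $\cU\times I$ if the following hold.
\begin{itemize}
\item[(a)] $E\cap(\cU\times I)$ is closed in $\cU\times I$, and $t\mapsto\one_{E_t}$ is continuous in $L^1_{\rm loc}(\R^N)$.
\item[(b)] If the restriction of a test function $\phi$ to $E\cap\{t\le t_0\}$ has a local maximum at $(X_0,t_0)$, with $X_0\in\cU$ and $t_0>\inf I$, then
\[
\partial_t\phi(X_0,t_0)\ge|\nabla\phi(X_0,t_0)|\,H_{E_{t_0}}(X_0).
\]
The right side is read as $0$ when $\nabla\phi(X_0,t_0)=0$.
\end{itemize}
A \emph{flow} is a pair $(E,G)$ of subflows with $E\cup G=\R^N\times I$ and $|E_t\cap G_t|=0$ for every $t$.
\end{defi}

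When $\nabla\phi\neq0$ in (b), the set $E_{t_0}$ has an exterior ball at $X_0$, so its curvature is defined. The definition is invariant under translations and under $(X,t)\mapsto(\lambda X,\lambda^{1+s}t)$. The standard example of a flow is $(\{v\ge0\},\{v\le0\})$, where $v$ is a continuous level set solution \cite{Imb,CMP} whose zero set is null at each time.

\begin{defi}\label{D2}
Let $u:\R^n\times I\to\R$ be Borel, continuous in $\Omega\times I$, and continuous in $t$ for each $x\in\R^n$. It is a \emph{viscosity solution} of \eqref{eq} in $\Omega\times I$ if, whenever a test function $\varphi$ touches $u$ locally from above (from below) at an interior point $(x,t)$ of $\Omega\times I$,
\[
\partial_t\varphi+\sqrt{1+|\nabla\varphi|^2}\,H_{E_t}\bigl(x,u(x,t)\bigr)\le0\quad(\ge0)\qquad\text{at }(x,t).
\]
\end{defi}

As usual, one may replace $u$ by $\varphi$ near $x$ when computing the curvature. By monotone convergence this gives the same notion. The next result shows that vertical test surfaces are also allowed.

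\begin{prop}\label{geom}
If $u$ is a viscosity solution in $\Omega\times I$, then $E=\{x_N\le u\}$ and $G=\{x_N\ge u\}$ form a flow in $(\Omega\times\R)\times I$.
\end{prop}

\begin{proof}
Only (b) needs proof. After reflecting $x_N$ and the kernel, it is enough to treat $E$. If $X_0$ lies strictly below the graph, then $\nabla\phi=0$ and $\partial_t\phi\ge0$ at $(X_0,t_0)$. So let $X_0$ lie on the graph. Subtracting a constant and $|X-X_0|^2+(t-t_0)^2$, we may assume that $\phi$ has the strict maximum $0$ at $(X_0,t_0)$ on $E\cap Q$, where $Q=\overline{\BB_r(X_0)}\times[t_0-r,t_0]$ and $r$ is small.

Put $\phi_j=\phi-\frac1{j(t_0-t)}$, and let $(X_j,t_j)$ maximize
\[
\phi_j(X,t)-j^{-1}\exp\bigl(j(x_N-u(x,t))\bigr)
\]
on $Q\cap\{t<t_0\}$. Evaluating at $(x_0,u(x_0,t),t)$ with $t$ close to $t_0$, we see that the maxima have nonnegative lower limit. Hence every limit point of $(X_j,t_j)$ lies in $E\cap\{\phi\ge0\}$. So $(X_j,t_j)\to(X_0,t_0)$, and $c_j:=(X_j)_N-u(x_j,t_j)\to0$.

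For large $j$ we have $\partial_N\phi(X_j,t_j)=\exp(jc_j)>0$, and $(X_j,t_j)$ maximizes $\phi_j$ on $\{x_N\le u+c_j\}\cap Q\cap\{t<t_0\}$. By the implicit function theorem, the level set of $\phi_j$ through this point is the graph of a test function touching $u+c_j$ from above. Therefore, at $(X_j,t_j)$,
\[
|\nabla\phi|\,H_{E_{t_j}}(X_j-c_je_N)\le\partial_t\phi_j\le\partial_t\phi .
\]
The set $E_{t_j}$ has an exterior ball at $X_j-c_je_N$ whose radius is a fixed multiple of $|\nabla\phi(X_j,t_j)|$. If $\nabla\phi(X_0,t_0)\ne0$, we conclude by \eqref{lsc}. Otherwise, by \eqref{half}, the left side is at least a fixed multiple of $-|\nabla\phi(X_j,t_j)|^{1-s}$, which tends to $0$.
\end{proof}

Section~\ref{S2} contains the Ishii-Lions argument. Theorems~\ref{T1}, \ref{T2} and \ref{T3} are deduced from it in Sections~\ref{S3}, \ref{S4} and \ref{S5}. Section~\ref{S6} treats forcing terms, ancient solutions and sharpness.

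\section{The Ishii-Lions method for moving sets}\label{S2}

For $\rho>0$ put $K_\rho=\min\{K,\Lambda\rho^{-N-s}\}$. This kernel is even, equals $K$ outside $\BB_\rho$, increases as $\rho$ decreases, and belongs to $W^{1,1}(\R^N)$. All our results rest on the following separation estimate.

\begin{thm}\label{sep}
Let $0<T\le1$, and let $E,G$ be subflows in $\BB_3\times[0,T]$ with no common point in this cylinder. Let $\mu\in C([0,T])$ satisfy
\begin{equation}\label{mass}
\int_{\R^N}\bigl(1-\one_{E_t}-\one_{G_t}\bigr)(W)\,K_1(W-X)\,dW\ge\mu(t)\qquad\text{for all }X\in\BB_1,\ t\in[0,T].
\end{equation}
Put $d(t)=\dist(E_t\cap\BB_{1/2},G_t)$.
\begin{itemize}
\item[(i)] If $\mu$ is a positive constant, then $d(T)\ge cT\mu$.
\item[(ii)] If $d\le\Gamma\mu$ on $[0,T]$ for some $\Gamma>0$, then $d(t)\ge c_\Gamma\int_0^t\mu$ on $[0,T]$, where $c_\Gamma>0$ depends only on $n,s,K,\Gamma$.
\end{itemize}
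\end{thm}

The two sets may overlap outside $\BB_3$, where the integrand in \eqref{mass} can be negative.

\subsection{General strategy}
We use the doubling function
\begin{equation}\label{Phi}
\Phi(X,Y,t)=\theta(t)\eta(X)-|X-Y|,\qquad\eta(X)=(1-|X|^2)^2,
\end{equation}
for $X\in E_t\cap\overline{\BB_1}$ and $Y\in G_t\cap\overline{\BB_2}$. Here $\eta$ is the localization function, and $\theta$, with $\theta(0)=0$, is the separation to be proved. Suppose that $\Phi$ first vanishes at $(\Xb,\Yb,\tb)$, and write
\begin{equation}\label{contact}
\Yb-\Xb=\delta\nu,\qquad|\nu|=1,\qquad\delta=\theta(\tb)\eta(\Xb),\qquad g=\theta(\tb)\nabla\eta(\Xb).
\end{equation}
The two viscosity inequalities will give
\begin{equation}\label{visc}
\theta'(\tb)\eta(\Xb)\ge|\nu+g|\,H_{E_{\tb}}(\Xb)+H_{G_{\tb}}(\Yb).
\end{equation}
We split the right side into a long range part $I_1$ and a short range part $I_2$. Up to an error of order $\theta$, the first is at least $2\mu$ and the second is nonnegative. This contradicts \eqref{visc} if $\theta$ grows slowly enough.

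\subsection{Basic technical estimates}
We first record that a subflow cannot appear suddenly.

\begin{lem}\label{ball}
There is a universal $c_\circ\in(0,1)$ with the following property. Let $E$ be a subflow in $\cU\times[t_1,t_2]$, let $P\in E_{t_2}$ and $\overline{\BB_r(P)}\subset\cU$. If $t_2-t_1\le c_\circ r^{1+s}$, then $E_{t_1}$ meets $\overline{\BB_r(P)}$.
\end{lem}

\begin{proof}
Suppose not. The function $\phi=r^2-|X-P|^2-r^{1-s}(t-t_1)/(2c_\circ)$ is positive at $(P,t_2)$. So its maximum on $E\cap(\overline{\BB_r(P)}\times[t_1,t_2])$ is attained at a point $(X,t)$ with $t>t_1$ and $\varrho:=|X-P|<r$. If $\varrho>0$, then $E_t$ avoids $\BB_\varrho(P)$. In all cases Definition~\ref{D1} and \eqref{half} give $-r^{1-s}/(2c_\circ)\ge-C\varrho^{1-s}$. This is false for small $c_\circ$.
\end{proof}

The next lemma is the core of the argument. It assumes no regularity of the two sets.

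\begin{lem}[Two-point estimate]\label{two}
There are universal $\delta_\circ,c_*\in(0,1)$ with the following property. Let $A,A'$ be Borel sets, $\Xb\in A$, $\Yb\in A'$ and $\Yb-\Xb=\delta\nu$, where $|\nu|=1$ and $0<\delta\le\delta_\circ\rho$. Let $|g|\le\delta/\rho$, and suppose that
\begin{equation}\label{hyp}
|X-Y|\ge\delta+g\cdot(X-\Xb)-\delta\rho^{-2}|X-\Xb|^2
\end{equation}
for all $X\in A\cap\BB_\rho(\Xb)$ and $Y\in A'\cap\BB_\rho(\Yb)$. Then
\[
|\nu+g|\,H_A(\Xb)+H_{A'}(\Yb)\ge2\int(1-\one_A-\one_{A'})(W)\,K_{c_*\rho}(W-\Xb)\,dW-C\delta\rho^{-1-s}.
\]
\end{lem}

\begin{proof}
By scaling let $\rho=1$. Put $\xi=\nu+g$, so that $1-\delta\le|\xi|\le1+\delta$. Taking $Y=\Yb$ in \eqref{hyp} shows that $A$ has an exterior ball at $\Xb$ with normal $\xi/|\xi|$. Taking $X=\Xb$ shows that $A'$ has one at $\Yb$ with normal $-\nu$.

Write $K=K_{c_*}+J$, where $J=(K-\Lambda c_*^{-N-s})_+$ is even and vanishes outside $\BB_{c_*}$. The constant $c_*$ is fixed in Step 2. Let $I_1$ and $I_2$ be the contributions of $K_{c_*}$ and $J$ to $|\xi|H_A(\Xb)+H_{A'}(\Yb)$.

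\medskip\noindent\emph{Step 1: estimate of $I_1$.} We have
\[
I_1=|\xi|\int(1-2\cdot\one_A)(W)K_{c_*}(W-\Xb)\,dW+\int(1-2\cdot\one_{A'})(W)K_{c_*}(W-\Yb)\,dW .
\]
Replacing $|\xi|$ by $1$ and $\Yb$ by $\Xb$ changes this by at most $\delta\|K_{c_*}\|_{L^1}+\delta\|\nabla K_{c_*}\|_{L^1}\le C\delta$. The result is the integral term in the statement. It remains to prove $I_2\ge-C\delta$.

\medskip\noindent\emph{Step 2: two changes of variables.} For constants $b,\kappa\ge1$ and $|Z|<1/\kappa$ define
\[
\Psi(Z)=Z+\bigl(g\cdot Z-\kappa\delta|Z|^2\bigr)\nu,\qquad\Psi_\pm=(1\mp b\delta)\Psi .
\]
Then $|\Psi(Z)-Z|\le2\delta|Z|$ and $|D\Psi-{\rm Id}|\le3\delta$. Hence, for $\delta\le1/8$,
\[
|K(\Psi(Z))\det D\Psi(Z)-K(Z)|\le C_1\delta K(Z),
\]
where $C_1$ is universal and does not depend on $b$ or $\kappa$. We now fix
\[
b=(C_1+2)/s,\qquad\kappa=4(b+1)^2+4,\qquad c_*=1/(2\kappa),
\]
and take $\delta_\circ$ small in terms of these constants. In particular $b\delta\le1/2$ and $|D\Psi_\pm-{\rm Id}|\le1/4$. So $\Psi_\pm$ are diffeomorphisms of $\BB_{2c_*}$ onto their images, and $\BB_{c_*}\subset\Psi_\pm(\BB_{2c_*})\subset\BB_1$.

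By homogeneity, $K(\Psi_\pm)\det D\Psi_\pm=(1\mp b\delta)^{-s}K(\Psi)\det D\Psi$. Since $sb=C_1+2$, for small $\delta_\circ$ we get
\[
K(\Psi_+)\det D\Psi_+\ge(1+\delta)K,\qquad K(\Psi_-)\det D\Psi_-\le(1-\delta)K .
\]
As $|\det D\Psi_\pm-1|\le C\delta$, it follows that in $\BB_{2c_*}\setminus\{0\}$
\begin{equation}\label{Jac}
J(\Psi_+)\det D\Psi_+\ge(1+\delta)J-C\delta,\qquad J(\Psi_-)\det D\Psi_-\le(1-\delta)J+C\delta .
\end{equation}

\medskip\noindent\emph{Step 3: use of \eqref{hyp}.} We claim that, for either choice of sign,
\begin{equation}\label{excl}
0<|Z|<2c_*,\quad\pm\xi\cdot Z\ge0,\quad\Xb+Z\in A\quad\Longrightarrow\quad\Yb+\Psi_\pm(Z)\notin A'.
\end{equation}
Let $V=\Psi_\pm(Z)-Z$. Then $|V|\le2(b+1)\delta|Z|$. Moreover,
\begin{equation}\label{normal}
\nu\cdot\Psi_\pm(Z)=(1\mp b\delta)\bigl(\xi\cdot Z-\kappa\delta|Z|^2\bigr),
\end{equation}
and by the sign of $\xi\cdot Z$ this is at most $\xi\cdot Z-\frac12\kappa\delta|Z|^2$. Thus $\nu\cdot V\le g\cdot Z-\frac12\kappa\delta|Z|^2$, and
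\[
|(\Yb+\Psi_\pm(Z))-(\Xb+Z)|=|\delta\nu+V|\le\delta+\nu\cdot V+\frac{|V|^2}{2\delta}\le\delta+g\cdot Z-2\delta|Z|^2 .
\]
Comparing with \eqref{hyp} proves \eqref{excl}.

\medskip\noindent\emph{Step 4: estimate of $I_2$.} Write $J[S]=\int_SJ\,dZ$, and put
\begin{align*}
P_+&=\{Z:\xi\cdot Z>0,\ \Xb+Z\in A\},&P_-&=\{Z:\xi\cdot Z<0,\ \Xb+Z\notin A\},\\
S_+&=\{Z:\nu\cdot Z>0,\ \Yb+Z\notin A'\},&S_-&=\{Z:\nu\cdot Z<0,\ \Yb+Z\in A'\}.
\end{align*}
By the exterior balls, $J[P_+]$ and $J[S_-]$ are finite. As in \eqref{half},
\begin{equation}\label{I2}
\tfrac12I_2=\bigl(J[S_+]-|\xi|J[P_+]\bigr)+\bigl(|\xi|J[P_-]-J[S_-]\bigr).
\end{equation}
Let $\Sigma=\{Z\in\BB_{2c_*}:0\le\xi\cdot Z\le\kappa\delta|Z|^2\}$. By \eqref{sliver}, $J[\Sigma]\le C\delta$. By \eqref{excl} and \eqref{normal},
\[
\Psi_+\bigl((P_+\cap\BB_{2c_*})\setminus\Sigma\bigr)\subset S_+,\qquad S_-\cap\BB_{c_*}\subset\Psi_-\bigl((P_-\cap\BB_{2c_*})\cup\Sigma\bigr).
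\]
Changing variables and using \eqref{Jac}, we obtain
\[
J[S_+]\ge(1+\delta)J[P_+]-C\delta,\qquad J[S_-]\le(1-\delta)J[P_-]+C\delta .
\]
Since $1-\delta\le|\xi|\le1+\delta$, both brackets in \eqref{I2} are at least $-C\delta$.
\end{proof}

We also need a tail estimate. Let $\zeta_R$ be a smooth function with $\one_{\BB_R}\le\zeta_R\le\one_{\BB_{2R}}$ and $|\nabla\zeta_R|\le C/R$. For every Borel set $A$, every $\tau\in\R^N$, and $|X|\le\rho\le R/2$,
\begin{equation}\label{tail}
\Bigl|\int(\one_{A+\tau}-\one_A)(W)\,(1-\zeta_R(W))K_\rho(W-X)\,dW\Bigr|\le C|\tau|R^{-1-s}.
\end{equation}
To see this, move the translation onto $(1-\zeta_R)K_\rho(\cdot-X)$, whose gradient has $L^1$ norm at most $CR^{-1-s}$.

\subsection{Proof of Theorem~\ref{sep}}
Let $\theta\in C^1([0,T])$ satisfy $\theta(0)=0$ and $0\le\theta\le\delta_\circ/4$. We consider $\Phi$ from \eqref{Phi} on the compact set
\[
\mathcal S=\{(X,Y,t):X\in E_t\cap\overline{\BB_1},\ Y\in G_t\cap\overline{\BB_2},\ 0\le t\le T\}.
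\]
Since $\eta\ge1/2$ in $\BB_{1/2}$,
\begin{equation}\label{dtheta}
d(t)\ge\theta(t)/2\quad\text{whenever $\Phi\le0$ on the slice of $\mathcal S$ at time $t$.}
\end{equation}

Suppose that $\Phi\ge0$ somewhere on $\mathcal S$, and let $(\Xb,\Yb,\tb)$ be such a point with $\tb$ minimal. By disjointness, every point where $\Phi\ge0$ has $t>0$, $|X|<1$ and $|Y|<5/4$. If $\Phi$ were positive somewhere at time $\tb$, then by Lemma~\ref{ball} it would be positive somewhere at an earlier time. Hence $\Phi\le0$ for $t\le\tb$, and $\Phi(\Xb,\Yb,\tb)=0$. We use the notation \eqref{contact}, and note that $\delta>0$ and $|g|\le\delta_\circ<1$.

To prove \eqref{visc}, let $(X_j,Y_j,t_j,t_j')$ maximize
\[
\Phi_j=\theta(t)\eta(X)-|X-Y|-j(t-t')^2-|X-\Xb|^2-|Y-\Yb|^2-(t-\tb)^2
\]
over $X\in E_t\cap\overline{\BB_1}$, $Y\in G_{t'}\cap\overline{\BB_2}$ and $t,t'\in[0,\tb]$. The maximum is nonnegative, so $t_j-t_j'\to0$. Since $\Phi\le0$ up to time $\tb$, the maximizers converge to $(\Xb,\Yb,\tb,\tb)$. For large $j$ we apply Definition~\ref{D1} to $E$ in the variables $(X,t)$ and to $G$ in the variables $(Y,t')$. The sum of the two inequalities is
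\[
\theta'(t_j)\eta(X_j)-2(t_j-\tb)\ge|\nabla_X\Phi_j|\,H_{E_{t_j}}(X_j)+|\nabla_Y\Phi_j|\,H_{G_{t'_j}}(Y_j).
\]
The two gradients tend to $\nu+g$ and $-\nu$, and the spatial Hessians are bounded near $(\Xb,\Yb)$ uniformly in $j$. So the exterior balls have a uniform radius, and \eqref{lsc} gives \eqref{visc}.

Next we apply Lemma~\ref{two} to $E_{\tb}$ and $G_{\tb}$ with $\rho=\frac14\eta(\Xb)^{1/2}$. We have $\BB_\rho(\Xb)\subset\BB_1$, $\BB_\rho(\Yb)\subset\BB_2$, and
\[
|g|\le4\theta(\tb)\eta(\Xb)^{1/2}=\delta/\rho\le\delta_\circ .
\]
Condition \eqref{hyp} follows from $\Phi\le0$, because $D^2\eta\ge-4\,{\rm Id}$ and $\delta\rho^{-2}=16\theta(\tb)$. The difference $K_{c_*\rho}-K_1$ is nonnegative and vanishes outside $\BB_1$, and $1-\one_{E_{\tb}}-\one_{G_{\tb}}\ge0$ in $\BB_2$. Thus the integral in Lemma~\ref{two} is at least $\mu(\tb)$. With \eqref{visc} we arrive at
\begin{equation}\label{key}
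\theta'(\tb)\,\eta(\Xb)+C_2\,\theta(\tb)\,\eta(\Xb)^{\frac{1-s}2}\ge2\mu(\tb),
\end{equation}
where $C_2$ is universal.

It remains to choose $\theta$ so that \eqref{key} is impossible. Then $\Phi<0$ on $\mathcal S$, and \eqref{dtheta} gives the conclusion. By \eqref{mass}, $\mu\le\|K_1\|_{L^1}$. Fix $c>0$ with $c\|K_1\|_{L^1}\le\delta_\circ/4$ and $c(1+C_2)<1$.

In case (i) take $\theta(t)=c\mu t$. The left side of \eqref{key} is then less than $\mu$.

In case (ii), $\mu\ge0$. Choose $C_\Gamma>0$ so that $C_2y^{(1-s)/2}\le\frac1{2\Gamma}+C_\Gamma y$ for all $y\ge0$, and take
\[
\theta(t)=c\int_0^t\exp\bigl(-C_\Gamma(t-t')\bigr)\mu(t')\,dt' .
\]
By \eqref{dtheta}, $0<\theta(\tb)\le2d(\tb)\le2\Gamma\mu(\tb)$. So the left side of \eqref{key} is at most
\[
\bigl(\theta'(\tb)+C_\Gamma\theta(\tb)\bigr)\eta(\Xb)+\mu(\tb)\le(c+1)\mu(\tb)<2\mu(\tb).
\]
This completes the proof. \qed

\section{The gradient estimate}\label{S3}

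We compare the solution with a vertical translate of itself.

\begin{proof}[Proof of Theorem~\ref{T1}]
We may assume $M<\infty$. Fix $x_0\in B_R$ and $t_0\in(0,T)$. Put $r=R/3$ and $T'=\min\{1,t_0/(2r^{1+s})\}$. The function
\[
\tilde u(x,t)=r^{-1}\bigl[u\bigl(x_0+rx,\ t_0+r^{1+s}(t-T')\bigr)-u(x_0,t_0)\bigr]
\]
is a solution in $B_3\times[0,T']$. It is bounded there by $3M/R$, and $\tilde u(0,T')=0$.

For $0<\eps\le1$ let $E=\{x_N\le\tilde u\}$ and $G=\{x_N\ge\tilde u+\eps\}$. These sets are disjoint, and by Proposition~\ref{geom} they are subflows in $\BB_3\times[0,T']$. The function $1-\one_{E_t}-\one_{G_t}$ is the indicator of the strip between them. The part of the strip over $B_1$ has volume $\eps|B_1|$, and lies within distance $3+3M/R$ of each point of $\BB_1$. Hence \eqref{mass} holds with $\mu=c\,\eps(1+M/R)^{-N-s}$. Theorem~\ref{sep}(i) gives
\[
\dist(0,G_{T'})\ge\eps/L,\qquad L:=C(1+M/R)^{N+s}/T' .
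\]
So $(y,0)\notin G_{T'}$ when $|y|<\eps/L$, which means $\tilde u(y,T')>-\eps$. As $\eps\in(0,1]$ is arbitrary,
\[
u(x_0,t_0)-u(y,t_0)\le L|x_0-y|\qquad\text{for }|x_0-y|<r/L .
\]
This holds for every $x_0$ in the convex set $B_R$. Thus $u(\cdot,t_0)$ is $L$-Lipschitz in $B_R$, which is \eqref{grad}.
\end{proof}

\section{Higher regularity in the Lipschitz case}\label{S4}

Let $L\ge1$. A flow $(E,G)$ in $\cU\times I$ is \emph{$L$-graphical} if there is $u\in C(\R^n\times I)$, $L$-Lipschitz in $x$, such that $E$ and $G$ agree in $\cU\times I$ with $\{x_N\le u\}$ and $\{x_N\ge u\}$. The sets need not be graphs outside $\cU$. A function given only on a closed ball is extended to $\R^n$ by composing it with the projection onto that ball.

\begin{thm}\label{smooth}
If a flow is $L$-graphical in $\cU\times I$, then $u$ is a classical solution of \eqref{eq} in
$\mathcal O=\{(x,t):t\in\operatorname{int}I,\ (x,u(x,t))\in\cU\}$.
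\end{thm}

\subsection{Technical lemmas}
Translating in oblique directions gives a weak Harnack inequality for the derivatives of $u$. Inequalities for these derivatives are meant for every $t$ and almost every $x$. Put $r_1=1/(16L)$ and $T_1=c_\circ r_1^{1+s}$.

\begin{lem}\label{wh}
There is $c_1\in(0,1)$, depending only on $n,s,K,L$, with the following property. Let $\ell\ge8$, and let the flow be $L$-graphical in $\BB_\ell\times[-T_1,0]$ with $u(0,0)=0$. Let $e\in\R^n$ be a unit vector, $|a|\le3L$ and $v=a-\partial_eu$. Suppose that, for some $\omega>0$ and all $t\in[-T_1,0]$,
\begin{equation}\label{whh}
v(\cdot,t)\ge\omega\ \text{ in }B_4,\qquad\int_{\R^n\setminus B_4}\frac{v_-(y,t)}{|y|^{N+s}}\,dy+L\ell^{-1-s}\le c_1\omega .
\end{equation}
Then $v(\cdot,t)\ge c_1\int_{-T_1}^t\int_{B_{r_1}}v$ in $B_{r_1}$, for all $t\in[-T_1,0]$.
\end{lem}

\begin{proof}
By Lemma~\ref{ball}, both $E_t$ and $G_t$ meet $\overline{\BB_{r_1}}$. So $|u(0,t)|\le2Lr_1=1/8$, and the graph over $B_{r_1}$ stays in $\BB_{1/4}$.

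For small $\eps>0$ put $\tau=\eps(e,a)$ and $G'=G+\tau$. In $\BB_{\ell-1}$, the set $G'$ is a subflow and is the supergraph of $u+\eps v_\eps$, where
\[
v_\eps(x,t)=a-\frac{u(x,t)-u(x-\eps e,t)}\eps=\int_0^1v(x-\eps\varrho e,t)\,d\varrho .
\]
The function $v_\eps$ is continuous and at least $\omega$ in $B_3$. Hence $E$ and $G'$ are disjoint in $\BB_3$.

We estimate the integral in \eqref{mass} for $E$ and $G'$. Almost everywhere, $1-\one_{E_t}-\one_{G'_t}=\one_{E_t+\tau}-\one_{E_t}$. By \eqref{tail}, the part with weight $1-\zeta_{\ell/4}$ is at least $-CL\eps\ell^{-1-s}$. The part with weight $\zeta_{\ell/4}$ is
\[
\int_{\R^n}\int_{u}^{u+\eps v_\eps}\zeta_{\ell/4}(y,\varrho)\,K_1\bigl((y,\varrho)-X\bigr)\,d\varrho\,dy
\ge2c\,\eps\int_{B_{r_1}}v_\eps\,dy-C\eps\int_{\R^n\setminus B_4}\frac{v_-}{|y|^{N+s}}\,dy .
\]
Since $\int_{B_{r_1}}v_\eps\ge\omega|B_{r_1}|$, we see from \eqref{whh} that for small $c_1$ condition \eqref{mass} holds with
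\[
\mu(t)=c\,\eps\int_{B_{r_1}}v_\eps(y,t)\,dy .
\]
Measuring the distance vertically gives $d(t)\le\eps v_\eps(y,t)$ for all $y\in B_{r_1}$. Averaging in $y$, we get $d\le\Gamma\mu$ with $\Gamma=(c|B_{r_1}|)^{-1}$. By Theorem~\ref{sep}(ii),
\[
\eps v_\eps(y,t)\ge d(t)\ge c_\Gamma\int_{-T_1}^t\mu\qquad\text{for }y\in B_{r_1}.
\]
Divide by $\eps$, let $\eps\to0$, and decrease $c_1$ if necessary.
\end{proof}

Write $Q_r=B_r\times[-r^{1+s},0]$.

\begin{lem}\label{holder}
Let the flow be $L$-graphical in $\BB_1\times[-1,0]$ with $u(0,0)=0$. There are $\alpha\in(0,1)$ and $C_L$, depending only on $n,s,K,L$, such that $\osc_{Q_r}\partial_eu\le C_Lr^\alpha$ for all $r\le1$ and all unit vectors $e$.
\end{lem}

\begin{proof}
Let $\eps_0=c_1T_1|B_{r_1}|/8$. Fix $\lambda\in(0,1)$ with $Q_{4\lambda}\subset B_{r_1}\times[-T_1/2,0]$. By dominated convergence we can choose $\alpha\in(0,1)$ so small that
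\[
\lambda^\alpha\ge1-\eps_0,\qquad\int_{\R^n\setminus B_4}\frac{(|y|/\lambda)^\alpha-1}{|y|^{N+s}}\,dy\le\frac{c_1\eps_0}2 .
\]
Put $\varrho_k=\frac12c_1\eps_0\lambda^k$ and $\omega_k=2L\lambda^{\alpha k}$. We construct nested intervals $[m_k,M_k]$ of length $\omega_k$ that contain the values of $\partial_eu$ on $Q_{\varrho_k}$. This proves the lemma. Start with $[m_0,M_0]=[-L,L]$, which contains all values of $\partial_eu$.

Suppose that the intervals up to index $k$ are given. Rescale so that $Q_{\varrho_k}$ becomes $Q_4$. The flow is now $L$-graphical in $\BB_\ell$ with $\ell=4/\varrho_k$. One of the functions $M_k-\partial_eu$ and $\partial_eu-m_k$ has average at least $\omega_k/2$ on $B_{r_1}\times[-T_1,-T_1/2]$. The two cases are exchanged by $e\mapsto-e$, so assume the first.

Let $v=M_k+\eps_0\omega_k-\partial_eu$. Then $v\ge\eps_0\omega_k$ in $Q_4$. If $4\lambda^{1-j}\le|y|<4\lambda^{-j}$ with $j\ge1$, and $i=\max\{k-j,0\}$, then for $t\in[-T_1,0]$
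\[
v_-(y,t)\le M_i-M_k\le\omega_i-\omega_k\le\omega_k\bigl((|y|/\lambda)^\alpha-1\bigr).
\]
Also $L\ell^{-1-s}\le L\varrho_k\le c_1\eps_0\omega_k/2$. So \eqref{whh} holds with $\omega=\eps_0\omega_k$, and Lemma~\ref{wh} gives $v\ge2\eps_0\omega_k$ in $Q_{4\lambda}$. There we have $\partial_eu\le M_k-\eps_0\omega_k\le m_k+\omega_{k+1}$. We take $[m_{k+1},M_{k+1}]=[m_k,m_k+\omega_{k+1}]$.
\end{proof}

For the last step we need linear Schauder theory. Let $\sigma=1+s$, write $\Delta_zV(x)=V(x+z)+V(x-z)-2V(x)$, and put
\[
\cL V(x,t)=\int_{\R^n}\Delta_zV(x,t)\,\frac{a(x,t,z)}{|z|^{n+\sigma}}\,dz ,
\]
where $a$ is measurable, even in $z$, and lies between two positive constants. We use the following case of a theorem of Mikulevi\v{c}ius and Pragarauskas \cite{MP}.

\smallskip
\emph{Let $\gamma\in(0,1)$ with $\sigma+\gamma\ne2$. Suppose that $a(\cdot,t,z)$ and $f(\cdot,t)$ are bounded in $C^\gamma(\R^n)$, uniformly in $t\in[0,T]$ and $z$. Then the problem $V(\cdot,t)=\int_0^t(\cL V+f)\,dt'$ has a unique solution that is bounded in $C^{\sigma+\gamma}(\R^n)$ uniformly in $t$, and its norm is at most a constant times the norm of $f$.}
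\smallskip

For $\gamma>0$, let $\cC^\gamma$ be the class of functions that are bounded in $C^{\gamma'}(\R^n)$, uniformly in the other variables, for every $\gamma'<\gamma$. Then, for all $\gamma>0$ and with corresponding bounds,
\begin{equation}\label{schauder}
a,f\in\cC^\gamma\quad\Longrightarrow\quad V\in\cC^{\sigma+\gamma}.
\end{equation}
For $\gamma\le1$ this is the quoted theorem. For $\gamma>1$ we argue by induction, so that $V\in\cC^{\sigma+\gamma-1}$. Denote by a superscript $h$ the difference quotient with step $he$. Then $V^h$ solves the same problem with source
\[
f^h+\int\Delta_zV(x+he,t)\,a^h(x,t,z)|z|^{-n-\sigma}\,dz .
\]
This source is bounded in $\cC^{\gamma-1}$ uniformly in $h$. So $V^h$ is bounded in $\cC^{\sigma+\gamma-1}$, which proves \eqref{schauder}.

\subsection{Proofs of Theorems~\ref{smooth} and \ref{T2}}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Lemma~\ref{holder}, applied around each point, shows that $\nabla u$ is locally H\"older continuous in $\mathcal O$. We prove that if $\nabla u$ is of class $\cC^\gamma$ near a point of $\mathcal O$, then it is of class $\cC^{\gamma+s}$ near that point.

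After a translation and a dilation, the point is $(0,T/2)$, the cylinder $\overline{B_5}\times[0,T]$ lies in $\mathcal O$, and $\nabla u$ is of class $\cC^\gamma$ in this cylinder. Choose cut-off functions with values in $[0,1]$ as follows:
\begin{itemize}
\item $\zeta\in C_c^\infty(B_1)$ is even and equals $1$ on $B_{1/2}$;
\item $\psi\in C_c^\infty(B_3)$ equals $1$ on $B_2$;
\item $\chi\in C_c^\infty(B_1\times(0,T))$ equals $1$ near $(0,T/2)$.
\end{itemize}

\medskip\noindent\emph{Step 1: a linear equation.} Let $\tilde E=\{x_N\le u\}$, and for $X\in\cU$ put
\[
\mathcal R(X,t)=\int(2\cdot\one_{\tilde E_t}-1)(W)(1-\zeta(w-x))K(W-X)\,dW+2\int(\one_{E_t}-\one_{\tilde E_t})(W)K(W-X)\,dW ,
\]
where $W=(w,w_N)$. Neither integral is singular. So $\mathcal R$ and all its derivatives in $X$ are continuous in $\cU\times[0,T]$.

Suppose that $u(\cdot,t)$ is touched at $x\in B_1$, from either side, by a $C^2$ function. In the part of the curvature not contained in $\mathcal R$, symmetrize under $Z\mapsto-Z$ and integrate first in the vertical variable. This gives
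\[
-H_{E_t}(x,u)=\int\zeta(z)\int_{u(x)-u(x-z)}^{u(x+z)-u(x)}K(z,\varrho)\,d\varrho\,dz+\mathcal R(x,u,t).
\]
With $q=\sqrt{1+|\nabla u|^2}$ and $\hat z=z/|z|$, homogeneity turns this into
\begin{equation}\label{lin}
-q\,H_{E_t}(x,u)=\int\Delta_zu\,\frac{b(x,t,z)}{|z|^{n+\sigma}}\,dz+q\,\mathcal R(x,u,t),
\end{equation}
where
\[
b=\psi(x)\zeta(z)\,q\int_0^1K\Bigl(\hat z,\ \int_0^1\bigl[\lambda\nabla u(x+\varrho z)+(1-\lambda)\nabla u(x-\varrho z)\bigr]\cdot\hat z\,d\varrho\Bigr)d\lambda .
\]
Set $a=b+1-\psi(x)\zeta(z)$. This coefficient is even in $z$, lies between two positive constants, is continuous in $(x,t)$, and belongs to $\cC^\gamma$. Let $U=\chi u$ and
\[
f=u\,\partial_t\chi+\chi q\,\mathcal R(x,u,t)-\int\frac{(\Delta_zU-\chi\Delta_zu)\,b+(1-\psi(x)\zeta(z))\,\Delta_zU}{|z|^{n+\sigma}}\,dz .
\]
We have
\[
\Delta_zU-\chi\Delta_zu=u\,\Delta_z\chi+\sum_\pm\bigl(\chi(x\pm z)-\chi(x)\bigr)\bigl(u(x\pm z)-u(x)\bigr).
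\]
For $x\in B_3$ and $|z|\le1$, this is $|z|^2$ times a function bounded in $\cC^\gamma$. The term $(1-\psi\zeta)\Delta_zU$ vanishes for $|z|\le1/2$. Hence $f$ is continuous and belongs to $\cC^\gamma$.

If a test function $\varphi$ touches $U$ from above on $\R^n\times(0,T)$, then at the contact point
\begin{equation}\label{linv}
\partial_t\varphi\le\cL U+f\le\cL\varphi+f .
\end{equation}
Where $\chi>0$, this follows from \eqref{lin} and Definition~\ref{D1} with $\phi=x_N-\varphi/\chi$. Where $\chi=0$, we have $\partial_t\chi=0$, so $\partial_t\varphi=\partial_tU=0$, while $\cL U+f=0$ by the definition of $f$. The reverse inequalities hold for contact from below.

\medskip\noindent\emph{Step 2: comparison.} Let $V\in\cC^{\sigma+\gamma}$ be the solution in \eqref{schauder}. By interpolation and dominated convergence, $\partial_tV=\cL V+f$ is continuous. The spatial mollifications $V_\eps$ are test functions, and $\partial_tV_\eps-\cL V_\eps-f\to0$ uniformly as $\eps\to0$.

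Since $\sigma>1$, the number $C_3=1+\sup|\cL\sqrt{1+|x|^2}|$ is finite. Given $\beta>0$, for all small $\eps$ the function
\[
\varphi=V_\eps+\beta\Bigl(\sqrt{1+|x|^2}+C_3t+\frac1{T-t}\Bigr)
\]
satisfies $\partial_t\varphi>\cL\varphi+f$. The difference $U-\varphi$ is negative at $t=0$, and tends to $-\infty$ as $|x|\to\infty$ or $t\to T$. By \eqref{linv} it cannot attain a positive maximum. Letting $\eps\to0$ and then $\beta\to0$ gives $U\le V$. In the same way $U\ge V$.

Thus $u=V$ near $(0,T/2)$. There $\partial_tu$ is continuous and $\nabla u$ is of class $\cC^{\gamma+s}$. By iteration all spatial derivatives of $u$ are locally bounded, and by interpolation they are continuous. So $u$ is itself a test function, and \eqref{eq} holds pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Proposition~\ref{geom} and Theorem~\ref{T1}, a viscosity solution defines a flow which is locally $L$-graphical for some $L$. The first assertion follows from Theorem~\ref{smooth}.

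For the second, choose bounded Lipschitz functions $u_0^j\to u_0$ locally uniformly. It is known that for bounded Lipschitz data, \eqref{eq} has a viscosity solution $u^j\in C(\R^n\times[0,\infty))$ with $u^j(\cdot,0)=u_0^j$. It is given by the level set solution of \cite{Imb} with initial value $\arctan(u_0^j(x)-x_N)$; see \cite{CN} for the formulation in terms of graphs. Lemma~\ref{ball}, applied to the subgraph and the supergraph, gives\begin{equation}\label{time}
\inf_{B_r(x)}u^j(\cdot,t)-r\le u^j(x,t')\le\sup_{B_r(x)}u^j(\cdot,t)+r\qquad\text{for }0\le t\le t'\le t+c_\circ r^{1+s}.
\end{equation}
With $t=0$ and $r$ large, this bounds $u^j$ on compact sets uniformly in $j$. Theorem~\ref{T1} then bounds $\nabla u^j$ on compact subsets of $\{t>0\}$, and \eqref{time} with small $r$ gives equicontinuity in time there.

A subsequence therefore converges locally uniformly in $\{t>0\}$ to a function $u$. By \eqref{time} with $t=0$, it attains $u_0$ continuously. If a test function touches $u$ strictly, then after adding small constants it touches $u^j$ at points converging to the contact point. By \eqref{lsc}, applied to the subgraphs or the supergraphs, the viscosity inequalities pass to the limit. So $u$ is a viscosity solution, and hence a classical one.
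\end{proof}

\section{The flat case}\label{S5}

Let $(E,G)$ be a flow in $\BB_1\times[-1,0]$. We say that $\mathsf P(h,L,r)$ holds if
\[
x_N-y_N\le L|x-y|+h\qquad\text{for all }t\in[-r,0],\ X\in E_t\cap\BB_r,\ Y\in G_t\cap\BB_r .
\]
This says that the interface is a Lipschitz graph up to an error $h$. The property improves itself.

\begin{prop}\label{improve}
There are universal $\vartheta,h_\circ\in(0,1)$ such that, for $0<h\le h_\circ$, $0\le L\le1$ and $\frac12\le r\le1$,
\[
\mathsf P(h,L,r)\quad\Longrightarrow\quad\mathsf P\bigl((1-\vartheta)h,\ L+2h^{1/4},\ r-3h^{1/2}\bigr).
\]
\end{prop}

\begin{proof}
Put $\rho=h^{3/4}$ and $R=h^{1/2}$. The ratios $h/\rho$ and $\rho/R$ equal $h^{1/4}$, and we take $h_\circ$ small enough for the inclusions below. Let $t_0\in[3R-r,0]$, $X_0\in E_{t_0}\cap\BB_{r-3R}$ and $Y_0\in G_{t_0}\cap\BB_{r-3R}$. Write $X_0-Y_0=(z,z_N)$.

If $|z|>\rho/2$, then $z_N\le L|z|+h\le(L+2h^{1/4})|z|$. If $z_N\le0$, there is nothing to prove. So assume $|z|\le\rho/2$ and $0<z_N\le L|z|+h$, and move the origin to $X_0$. The inequality in $\mathsf P(h,L,r)$ then holds in $\BB_{3R}$ at all times $t\in I_0:=[t_0-\rho^{1+s},t_0]$.

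Fix $h'\in(h,2h]$, and put $\tau=(z,L|z|+h')$ and $G'=G+\tau$. Then $0<\tau_N\le\rho$ and $|\tau|\le2\rho$. By $\mathsf P(h,L,r)$, the sets $E$ and $G'$ are disjoint in $\BB_{2R}\times I_0$. We claim that
\begin{equation}\label{claim}
\int(1-\one_{E_t}-\one_{G_t'})(W)K_\rho(W-X)\,dW\ge ch\rho^{-1-s}\qquad\text{for }X\in\BB_\rho,\ t\in I_0 .
\end{equation}

Fix $t\in I_0$. By Lemma~\ref{ball}, applied at $X_0$ and $Y_0$, both $E_t$ and $G_t$ meet $\BB_{C\rho}$. So $\mathsf P(h,L,r)$ gives a universal $\kappa\ge1$ such that, within $\BB_{R}\cap\{|x|<3\rho\}$,
\[
E_t\subset\{x_N\le\kappa\rho\},\qquad G_t\subset\{x_N\ge-\kappa\rho\}.
\]
For $|x|<3\rho$ define the height of $E_t$ over $x$ by
\[
w(x)=-2\kappa\rho+\int_{-2\kappa\rho}^{2\kappa\rho}\one_{E_t}(x,\varrho)\,d\varrho .
\]
On the vertical segment over $x$, this height is at most that of the highest point of $E_t$. Since $E_t\cup G_t=\R^N$, it is at least that of the lowest point of $G_t$. Hence $w(x)-w(y)\le L|x-y|+h$. Moreover, for $|x|<2\rho$,
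\[
\int_{-2\kappa\rho}^{2\kappa\rho}(\one_{E_t+\tau}-\one_{E_t})(x,\varrho)\,d\varrho=\tau_N+w(x-z)-w(x).
\]

Suppose $z\ne0$. Let $m=\lfloor\rho/|z|\rfloor\ge2$ and
\[
S=\{\lambda z+y:0\le\lambda<m,\ y\perp z,\ |y|<\rho\}\subset B_{2\rho}.
\]
Then $|S|\ge c\rho^n$. The set $S$ is the disjoint union of the translates $S_0+iz$, $0\le i<m$, of its part $S_0$ where $\lambda<1$. By telescoping,
\[
\int_S\bigl(w(x)-w(x-z)\bigr)dx=\int_{S_0}\bigl(w(x+(m-1)z)-w(x-z)\bigr)dx\le|S|\Bigl(L|z|+\frac hm\Bigr).
\]
Thus the integral of $\one_{E_t+\tau}-\one_{E_t}$ over $S\times(-2\kappa\rho,2\kappa\rho)$ is at least $h|S|/2$. If $z=0$, the same is true with $S=B_\rho$.

Now $1-\one_{E_t}-\one_{G_t'}=\one_{E_t+\tau}-\one_{E_t}$ almost everywhere, and this function is nonnegative in $\BB_{2R}$. Also $K_\rho(\cdot-X)\ge c\rho^{-N-s}$ on $S\times(-2\kappa\rho,2\kappa\rho)\subset\BB_R$. With \eqref{tail}, the integral in \eqref{claim} is at least
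\[
ch\rho^{-1-s}-C\rho R^{-1-s}=h\rho^{-1-s}\bigl(c-Ch^{s/4}\bigr).
\]
This proves \eqref{claim} for small $h_\circ$.

Theorem~\ref{sep}(i), rescaled by $\rho$, now gives $\dist(X_0,G'_{t_0})\ge\vartheta h$ with $\vartheta\in(0,1)$ universal. The point $Y_0+\tau\in G'_{t_0}$ lies vertically above $X_0$, at distance $L|z|+h'-z_N$. Letting $h'\downarrow h$, we obtain $z_N\le L|z|+(1-\vartheta)h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The hypothesis gives $\mathsf P(2\eps,0,1)$. Put $h_k=2\eps(1-\vartheta)^k$. For small $\eps_\circ$ we have
\[
2\eps\le h_\circ,\qquad\sum_k2h_k^{1/4}\le C\eps^{1/4}\le1,\qquad\sum_k3h_k^{1/2}\le\tfrac14 .
\]
So Proposition~\ref{improve} can be iterated, and in the limit $\mathsf P(0,C\eps^{1/4},\frac34)$ holds.

Let $|x|\le5/8$ and $t\in[-\frac34,0]$. The closed sets $E_t$ and $G_t$ cover the segment $\{x\}\times[-2\eps,2\eps]$, and each contains one endpoint. So they share a point $(x,u(x,t))$ of it. By $\mathsf P(0,C\eps^{1/4},\frac34)$, this point is unique, $u(\cdot,t)$ is $C\eps^{1/4}$-Lipschitz, and $E_t,G_t$ are the subgraph and supergraph of $u(\cdot,t)$ in $\BB_{5/8}$. The function $u$ is bounded and has a closed graph, so it is continuous. The flow is therefore $1$-graphical in $\BB_{5/8}\times[-\frac34,0]$, and Theorem~\ref{smooth} applies.
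\end{proof}

\section{Extensions and sharpness}\label{S6}

The gradient estimate allows a forcing term. In particular it applies to graphs of prescribed fractional mean curvature.

\begin{thm}
Let $f(X,t)$ be continuous and nonincreasing in $x_N$, with $R^s\|f\|_\infty+R^{1+s}\|\nabla_Xf\|_\infty\le A_0$. Then Theorem~\ref{T1} holds for viscosity solutions of
\[
\partial_tu+\sqrt{1+|\nabla u|^2}\,\bigl(H_{E_t}(x,u)-f(x,u,t)\bigr)=0,
\]
with $C$ depending also on $A_0$.
\end{thm}

\begin{proof}
After the rescaling of Section~\ref{S3} we have $|f|,|\nabla f|\le A_0$. The proof of Proposition~\ref{geom} shows that the sets $E$ and $G$ of that section satisfy Definition~\ref{D1}, with $H$ replaced by $H-f$ and by $H+f(\cdot-\eps e_N,t)$, respectively. Lemma~\ref{ball} remains true for $r\le1$ with $c_\circ$ depending on $A_0$, since the new term in its proof is at most $2A_0r$. The right side of \eqref{visc} acquires the term
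\[
-|\nu+g|f(\Xb,\tb)+f(\Yb-\eps e_N,\tb)\ge-|\nu+g|f(\Xb,\tb)+f(\Yb,\tb)\ge-A_0(|g|+\delta)\ge-5A_0\theta(\tb)\eta(\Xb)^{1/2}.
\]
So \eqref{key} holds with $C_2+5A_0$ in place of $C_2$. The rest of the proof is unchanged.
\end{proof}

Since our estimates are scale invariant, they give a Liouville theorem.

\begin{thm}
Let $u$ be a viscosity solution of \eqref{eq} in $\R^n\times(-\infty,0)$ with $|u(x,t)|\le A_0\bigl(1+|x|+|t|^{1/(1+s)}\bigr)$. Then $u$ is affine in $x$ and independent of $t$.
\end{thm}

\begin{proof}
Theorem~\ref{T1} in $B_{2R}\times(-2R^{1+s},0)$, with $R\to\infty$, shows that $|\nabla u|\le L$ everywhere, for some $L\ge1$. By Lemma~\ref{holder} at scale $R$, the oscillation of $\partial_eu$ on any backward cylinder of radius $r\le R$ is at most $C_L(r/R)^\alpha$. Hence $\nabla u$ is constant. Half-spaces have zero curvature, so $\partial_tu=0$.
\end{proof}

We finish by showing that \eqref{grad} is sharp for short times.

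\begin{prop}\label{sharp}
For every $M\ge2$ there is $t_M\in(0,c_\circ)$ with the following property. For each $t_0\in(0,t_M)$, some solution of \eqref{eq} in $\R^n\times(0,\infty)$ satisfies $|u|\le M+1$ in $B_2\times(0,c_\circ)$ and
\[
\|\nabla u(\cdot,t_0)\|_{L^\infty(B_1)}\ge cM^{n+1+s}/t_0 .
\]
\end{prop}

\begin{proof}
Start from the half-space $\{x_1>0\}$. Remove $\{x\in\overline{B_4},\ x_N\ge M\}$, add $\{x\in B_4,\ x_N<-M\}$, and call the resulting open set $A$. By evenness of $K$,
\[
H_A(e_N)=2\int_{\{x\in B_4,\ x_1>0,\ |x_N-M|<1\}}K\,dX\le\beta:=CM^{-N-s}.
\]
By exhaustion, choose a smooth compact domain $D\subset A\cup(\{x_1=0\}\cap\BB_{1/2}(e_N))$ that agrees with $\{x_1\ge0\}$ near $e_N$ and satisfies $H_D(e_N)<2\beta$. Write $D=\{\phi_0\ge0\}$, where $\phi_0$ is smooth and equals the signed distance near $\partial D$.

Choose $b\in C_c^\infty(\R^N)$ with $b>H_D$ on $\partial D$ and $b=2\beta$ near $e_N$. Put $\phi=\phi_0-tb$ and $D_t=\{\phi(\cdot,t)\ge0\}$. By \eqref{lsc}, applied to the sets and to their complements, $H_{D_t}$ depends continuously on $t$ and on the boundary point. So there is $t_M<\min\{c_\circ,1/(3\beta)\}$ such that, for $0\le t\le t_M$,
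\begin{equation}\label{strict}
b>|\nabla\phi|\,H_{D_t}\ \text{ on }\partial D_t,\qquad e_N+2\beta te_1\in D_t .
\end{equation}

Given $t_0$, take $\eps\in(0,\beta t_0]$ with $D+\eps e_1\subset A$. For large $j$, the odd, bounded, Lipschitz function
\[
u_0(x)=\max\{-1,\min\{1,jx_1\}\}\,\bigl(M+\min\{j,\,j^2(|x|-4)_+\}\bigr)
\]
has the compact set $D+\eps e_1$ strictly below its graph. Let $u$ be a solution with this initial value, and let $G$ be its supergraph. Inequality \eqref{time} with $r=1$ gives the bound on $|u|$.

Suppose that $G_t$ meets $D_t+\eps e_1$ for a first time $t\le t_0$. By Lemma~\ref{ball}, it meets only the boundary. At a contact point, Definition~\ref{D1} and the monotonicity of the curvature under inclusion give
\[
-b=\partial_t\phi\ge|\nabla\phi|\,H_{G_t-\eps e_1}\ge-|\nabla\phi|\,H_{D_t},
\]
which contradicts \eqref{strict}. Hence $u((2\beta t_0+\eps)e_1,t_0)>1$. The same argument, applied to the subgraph and the sets $-(D_t+\eps e_1)$, gives $u(-(2\beta t_0+\eps)e_1,t_0)<-1$. The slope between these two points is at least $1/(3\beta t_0)$.
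\end{proof}

\end{document}
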